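\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand\bfP{\mathbf P}
\newcommand\bfC{\mathbf C}
\newcommand\bfF{\mathbf F}
\newcommand\cP{\mathcal P}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\de{\delta}
\newcommand\Ga{\Gamma}

\begin{document}

\title[Pencils with seven completely reducible members]
{Pencils with seven completely reducible members on rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pencil, completely reducible member, rational scroll}
\subjclass[2020]{14C21, 14D06, 14J26, 14H30}

\begin{abstract}
Libgober bounded the number of members of a pencil on a rational scroll which split into components of hyperplane sections, and he asked whether seven such members can occur. We construct a pencil of genus three on a quartic scroll in which seven members are unions of two hyperplane sections. We show that seven is the exact maximum of the number of reduced members with smooth rational components, among all pencils of positive genus on all rational surfaces. No assumption is made on the base points. We also determine the maximum in Libgober's problem for every scroll but one.
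\end{abstract}

\maketitle

\section{Introduction}
Let $Y$ be a smooth complex projective rational surface and let
\[
\cP=\{C_t\,;\,t\in\bfP^1\}
\]
be a pencil on $Y$ without fixed components whose general member is irreducible. The {\em genus} of $\cP$ is the geometric genus of a general member. We call $C_t$ {\em completely reducible} if it is reduced and all its irreducible components are smooth rational curves. We call $\cP$ {\em transversal} if two distinct members are smooth and meet transversely at every base point. The complement of $n$ members maps onto $\bfP^1$ minus $n$ points, so its fundamental group has a free quotient of rank $n-1$. For this reason the number of completely reducible members is a basic invariant in the topology of arrangements of rational curves.

A pencil of plane curves of degree $d>1$ with irreducible general member contains at most four unions of lines. The bound five is due to Libgober and Yuzvinsky \cite{LY} and the bound four to Stipins \cite{St} and Yuzvinsky \cite{Yu}. It is attained by the Hesse pencil. For unions of lines and conics in a transversal pencil of degree $d>2$, Cogolludo-Agust\'in and Libgober \cite{CL} obtained the bound six.

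Libgober \cite{Li} studied transversal pencils on a smooth rational normal scroll of degree $\de$, and counted the reduced members which consist of components of hyperplane sections. If the general member is not of this kind, their number is at most $\max(\de+2,7)$ by \cite[Theorem 3.1]{Li}. The term $\de+2$ accounts for the pencils of sections of the ruling, which have genus zero, and the term $7$ accounts for all the others. He gave an example with six members on the quadric, and in the introduction of \cite{Li} he asked whether seven members occur. Pencils of sections give trivial examples when $\de\ge5$, so the substance of the question is the case of positive genus. We answer it affirmatively. We also show that the bound seven is a general fact about rational surfaces.

The contents are arranged in the following way. In \S 2, we estimate the Euler number of a completely reducible member. In \S 3, we prove that a pencil of positive genus has at most seven completely reducible members, and at most six unless it is hyperelliptic of genus at least three (Theorem \ref{bound}). In \S 4, we give explicit equations of pencils of genus three and five with seven such members (Theorem \ref{seven}, Proposition \ref{five}). In \S 5, we transport the first one to every Hirzebruch surface (Proposition \ref{Fe}), and we find the exact maximum in Libgober's problem for each scroll other than $S(1,3)$ (Theorem \ref{scroll}). For $S(1,3)$ we only show that it is six or seven.

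\section{Euler numbers of completely reducible members}
\subsection{Fibers with rational components}
Counting special members by Euler numbers is a standard method, used in \cite{Vi,LY,CL,Li}. We write $\chi$ for the topological Euler number. Let $X$ be a smooth projective surface and let $f:X\to\bfP^1$ be a surjective morphism with connected fibers $X_t$. Let $g$ be the genus of a general fiber and put
\[
\eps_t=\chi(X_t)-(2-2g).
\]
By \cite[III, 11.4 and 11.5]{BHPV} we have $\eps_t\ge0$, with equality only if $X_t$ is smooth or a multiple of a smooth elliptic curve, and
\begin{equation}\label{euler}
\sum_t\eps_t=\chi(X)+4g-4 .
\end{equation}

\begin{Lemma}\label{local}
Let $D$ be the reduced curve underlying $X_t$. Assume that $D$ has $r$ irreducible components, that all of them are rational, and that $p_a(D)\le g$. Then $\eps_t\ge g+r-1$.
\end{Lemma}

{\em Proof.}
For $P\in D$, let $b_P$ be the number of branches and let $\de_P$ be the $\de$-invariant. We have $b_P-1\le\de_P$ and $\sum_P\de_P=p_a(D)+r-1$. Comparing $D$ with its normalization, we get
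\[
\chi(D)=2r-\sum_P(b_P-1)\ \ge\ r+1-p_a(D)\ \ge\ r+1-g .
\]
This is the assertion. \qed

\subsection{The relatively minimal model}
Let $\cP$ be a pencil of genus $g\ge1$ on $Y$. We blow up base points one after another until none is left, and we obtain a fibration $f':X'\to\bfP^1$ with connected fibers. Then we contract $(-1)$-curves in the fibers until none is left. We call the resulting fibration $f:X\to\bfP^1$ the {\em relatively minimal model} of $\cP$.

\begin{Proposition}\label{contribution}
If $C_t$ is completely reducible, the fiber $X_t$ of the relatively minimal model satisfies $\eps_t\ge g+1$.
\end{Proposition}

{\em Proof.}
Consider the following condition on a fiber.

\smallskip
$(\star)$ Every component is a smooth rational curve, and every component of self-intersection $-1$ has multiplicity one.
\smallskip

\noindent
An exceptional curve of $X'\to Y$ of self-intersection $-1$ comes from a base point over which no further blow-up is made. It meets the general fiber of $f'$. Hence the exceptional curves contained in fibers have self-intersection at most $-2$. The other components of $X'_t$ are the strict transforms of the components of $C_t$, and they have multiplicity one. Thus $X'_t$ satisfies $(\star)$.

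Let $Z$ be a fiber satisfying $(\star)$ and let $\Ga\subset Z$ be a $(-1)$-curve. As $\Ga\cdot(Z-\Ga)=1$, the curve $\Ga$ meets exactly one other component $\Ga'$. The intersection is a single transverse point, and $\Ga'$ has multiplicity one. After contracting $\Ga$ all the components are still smooth, and only the self-intersection of $\Ga'$ has changed. So $(\star)$ is preserved, and $X_t$ satisfies it.

Let $K$ be the canonical class of $X$, so that $K\cdot X_t=2g-2\ge0$. If $X_t$ had only one component $\Ga$, we would have $\Ga^2=0$ and $K\cdot\Ga=-2$, which is impossible. Hence it has $r\ge2$ components. Each of them has self-intersection at most $-2$, and so meets $K$ non-negatively. For $D=(X_t)_{red}$ we obtain
\[
2p_a(D)-2=K\cdot D+D^2\le K\cdot X_t=2g-2 .
\]
Now apply Lemma \ref{local}. \qed

\section{The upper bound}

\begin{Theorem}\label{bound}
A pencil of genus $g\ge1$ on a smooth projective rational surface has at most seven completely reducible members. If it has seven, then $g\ge3$ and its relatively minimal model has a fibration by rational curves which meet the general member twice. In particular the general member is then hyperelliptic.
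\end{Theorem}

The proof combines Proposition \ref{contribution} with the classical adjunction argument which bounds the Picard number of a fibered rational surface (compare \cite{SS}).

\smallskip
{\em Proof.}
Let $G$ be a general fiber of the relatively minimal model $X$, and put $A=K+G$. As $X$ is rational, the restriction
\begin{equation}\label{adjoint}
H^0(X,A)\longrightarrow H^0(G,K_G)
\end{equation}
is an isomorphism. In particular $A$ is effective. Suppose that $A\cdot\Ga<0$ for an irreducible curve $\Ga$. Then $\Ga^2<0$ and $K\cdot\Ga<-G\cdot\Ga\le0$. So $\Ga$ is a $(-1)$-curve with $G\cdot\Ga=0$, contrary to relative minimality. Therefore $A$ is nef and $A^2\ge0$.

We have $A^2=K^2+4g-4$, and $\chi(X)=12-K^2$ by Noether's formula. Let $n$ be the number of completely reducible members. By (\ref{euler}) and Proposition \ref{contribution},
\begin{equation}\label{main}
n(g+1)\ \le\ \sum_t\eps_t\ =\ 8g+4-A^2 .
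\end{equation}
The right side is less than $8(g+1)$, so $n\le7$.

Assume that $n=7$. Then (\ref{main}) gives $0\le A^2\le g-3$. Write $|A|=|M|+Z$, where $Z$ is the fixed part. If $|M|$ mapped $X$ onto a surface, this would be a non-degenerate surface in $\bfP^{g-1}$, and we would have
\[
A^2\ge A\cdot M\ge M^2\ge g-2 .
\]
Hence $|M|$ is composed with a pencil. As $X$ is rational and $h^0(M)=g$, we can write $M\sim(g-1)R$, where $R$ is an irreducible curve moving in a linear pencil. The system $|K_G|$ has no base points, so $Z\cdot G=0$ by (\ref{adjoint}). Thus $R\cdot G=2$. From $g-3\ge A^2\ge(g-1)A\cdot R$ we get $A\cdot R=0$, that is, $K\cdot R=-2$. Finally $0=A\cdot R=(g-1)R^2+Z\cdot R$ and $R$ is nef, so $R^2=0$. Therefore $|R|$ is a fibration by rational curves. \qed

\begin{Remark}
A smooth plane curve of genus at least three is not hyperelliptic. So Theorem \ref{bound} contains the bound six for transversal pencils with reduced conic-line members, quoted in the introduction. Reducedness cannot be omitted from the theorem. If we blow up the twelve nodes in a general pencil of plane cubics, we get twelve non-reduced members with smooth rational components.
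\end{Remark}

\section{Normal forms of maximal pencils}
We call a pencil of positive genus {\em maximal} if it has seven completely reducible members. By Theorem \ref{bound}, it is enough to look for such pencils among those of bisections of a ruling.

\subsection{Genus three}
Let $(z,u)$ be affine coordinates on $\bfP^1\times\bfP^1$, which is ruled by the projection to the $z$-line. Put
\[
\la=\frac{1+\sqrt{-7}}2,\qquad \mu=\frac{1-\sqrt{-7}}2 .
\]
We will use the relations
\[
\la+\mu=1,\quad \la\mu=2,\quad \la^2+\mu^2=-3,\quad \la^3+\mu^3=-5 .
\]
Let $\cP_3$ be the pencil of the curves $C_t=\{Q_t=0\}$, where $Q_t=Q_0+t\,Q_\infty$ and
\begin{equation}\label{normal}
\begin{cases}
Q_0(z,u)=z^3u^2+4u-z^4,\\
Q_\infty(z,u)=-\la^3u^2+z^4u+\mu^3z .
\end{cases}
\end{equation}
Both polynomials are regarded as forms of degree $4$ in $z$ and of degree $2$ in $u$.

\begin{Theorem}\label{seven}
The pencil $\cP_3$ is transversal and has genus three. For each of the seven roots of $t^7=1$, the member $C_t$ is the union of the graphs of two distinct rational functions $u=u(z)$ of degree two. In particular the bound of Theorem \ref{bound} is sharp.
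\end{Theorem}

{\em Proof.}
The resultant of $Q_0$ and $Q_\infty$ in $u$ is
\[
(\mu^3-\la^3)^2z^8-z(z^7+4\la^3)(z^7+4\mu^3)=-z\,(z^{14}-13z^7+128).
\]
As a binary form of degree $16$ it has $16$ simple roots, one of which is $z=\infty$. A common horizontal component would make the resultant vanish identically, and a common fiber would give a multiple root. So $C_0$ and $C_\infty$ have no common component and they meet in at least $16$ points. Since $C_0\cdot C_\infty=16$, the pencil is transversal. By Bertini's theorem the general member is smooth. It is ample, hence connected, and its genus is $(4-1)(2-1)=3$.

We claim that
\begin{equation}\label{factor}
Q_1=\Bigl((z^2+\la z+\la^2)\,u-z(z-\mu)\Bigr)\Bigl((z-\la)\,u+(z^2+\mu z+\mu^2)\Bigr).
\end{equation}
On the right side, the coefficient of $u^2$ is $z^3-\la^3$ and the term without $u$ is $-z(z^3-\mu^3)$. The coefficient of $u$ is
\begin{multline*}
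(z^2+\la z+\la^2)(z^2+\mu z+\mu^2)-z(z-\la)(z-\mu)\\
=(z^4+z^3-z^2+2z+4)-(z^3-z^2+2z)=z^4+4 .
\end{multline*}
This proves (\ref{factor}). As $\la\ne0$ and $\la^2+\la\mu+\mu^2=-1$, the two coefficients of each factor are coprime. So each factor defines the graph of a rational function of degree two. The two functions are distinct, since their values at $z=\infty$ are $1$ and $\infty$.

Finally let $\zeta^7=1$. From (\ref{normal}) we read
\[
Q_0(\zeta z,\zeta^4u)=\zeta^4Q_0(z,u),\qquad Q_\infty(\zeta z,\zeta^4u)=\zeta\,Q_\infty(z,u).
\]
Hence $Q_1(\zeta z,\zeta^4u)=\zeta^4\,Q_{\zeta^4}(z,u)$. Thus (\ref{factor}) gives the required factorization for every seventh root of unity. \qed

\smallskip
The forms of degree $2$ in $z$ and of degree $1$ in $u$ embed $\bfP^1\times\bfP^1$ in $\bfP^5$ as the quartic scroll $S(2,2)$. In this embedding the fourteen graphs are hyperplane sections. So Theorem \ref{seven} answers the question of \cite{Li}.

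\begin{Corollary}\label{group}
All the other members of $\cP_3$ are smooth. Let $D$ be the union of the fourteen graphs. Then $\bfP^1\times\bfP^1-D$ is aspherical, and its fundamental group is a semidirect product $F_{21}\rtimes F_6$ of free groups of ranks $21$ and $6$.
\end{Corollary}

{\em Proof.}
Let $X$ be the blow-up at the $16$ base points. By (\ref{euler}) we have $\sum\eps_t=20+8=28$. Each of the seven members contributes at least $4$ by Lemma \ref{local}, so no other member is singular. The exceptional curves are disjoint sections of $f$. Hence $\bfP^1\times\bfP^1-D$ is a locally trivial fibration over $\bfP^1$ minus seven points, and its fiber is a curve of genus three minus $16$ points. The assertion follows from the homotopy exact sequence, which splits because $F_6$ is free. \qed

\begin{Remark}
The discriminant of $Q_t$ in $u$ is
\[
(z^8+32z)\,t^2+28z^4\,t+4z^7+16 .
\]
At $t=1$ it equals $(z^4+2z^3-2z^2+4z+4)^2$. Up to reversing the coefficients, this is the classical quartic whose square has only five terms, used by R\'enyi \cite{Re}. Thus we have a quadratic polynomial in $t$ over $\bfC(z)$, with non-zero discriminant, whose values at seven constants are squares. The corresponding question for constants in arithmetic progression is B\"uchi's problem over function fields, for which we refer to Vojta \cite{Vo}.
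\end{Remark}

\subsection{Genus five}
We give a second maximal pencil. Choose $\alpha,\beta\in\bfC$ with $\beta^2=5$ and $\alpha^2=1+\beta/2$, and put $\kappa=\alpha(\beta-4)$. Then
\[
\kappa^2=1+\tfrac52\beta=\alpha^2+2\beta .
\]
In particular $\kappa^2$ is different from $0$, $1$ and $\alpha^2$. Define
\[
\begin{cases}
p(z)=1+\kappa z^5,\qquad q(z)=z(\kappa+z^5),\\
B(z)=2\alpha z+(12+7\alpha^2)z^6+2\alpha z^{11},\\
h(z)=1+\alpha z+\beta z^2-\alpha\beta z^3+\beta z^4+\alpha z^5+z^6 .
\end{cases}
\]
We regard $p,q,h$ as binary forms of degree $6$ and $B$ as one of degree $12$. The Hirzebruch surface $\bfF_6$ is the total space of $\mathcal O_{\bfP^1}(6)$ completed by the negative section. Let $(u:v)$ be fiber coordinates in which the negative section is $v=0$. Let $\cP_5$ be the pencil
\begin{equation}\label{normal5}
C_t:\quad t\,(u^2-q^2v^2)+v\,(2p\,u-B\,v)=0 .
\end{equation}

\begin{Proposition}\label{five}
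The pencil $\cP_5$ is maximal of genus five. Its completely reducible members are given by $t=0$, $t=\infty$ and $t^5=1$.
\end{Proposition}

{\em Proof.}
The polynomial $h^2$ is palindromic, and its coefficients in degrees $0,\dots,6$ are
\[
1,\quad 2\alpha,\quad \kappa^2,\quad 0,\quad 0,\quad 2\kappa,\quad 12+7\alpha^2 .
\]
Hence $h^2=p^2+B+q^2$. The exponents occurring in $p^2$, $B$ and $q^2$ are congruent to $0$, $1$ and $2$ modulo $5$ respectively. Put $\Delta_t=p^2+tB+t^2q^2$. It follows that $\Delta_t(z)=h(tz)^2$ whenever $t^5=1$.

For $t\ne0,\infty$, the curve $C_t$ does not meet $v=0$, and for $v=1$ its equation is
\[
(tu+p)^2=\Delta_t(z).
\]
So $C_t$ is a union of two distinct sections if $t^5=1$. The same holds for $t=\infty$ by (\ref{normal5}). The member $C_0$ consists of the section $v=0$, a second section, and the fibers over the common zeros of $p$ and $B$. It is reduced, because the sextic form $p$ has simple zeros.

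The forms $p$ and $q$ are coprime, as $\kappa^2\ne1$. The discriminant $B^2-4p^2q^2$ is not zero, as its coefficient of $z^2$ is $4(\alpha^2-\kappa^2)$. Therefore $\Delta_t(z)$ has no repeated factor in $\bfC[t,z]$. For general $t$ it has $12$ simple roots in $z$, and $C_t$ is a smooth irreducible curve of genus five. By Theorem \ref{bound} there is no further completely reducible member. \qed

\begin{Corollary}
There is a maximal pencil of genus $g$ whenever $g+1$ is a positive multiple of $4$ or of $6$.
\end{Corollary}

{\em Proof.}
Pull back $\cP_3$ or $\cP_5$ by a general covering $\bfP^1\to\bfP^1$ of the $z$-line of degree $m$. Sections pull back to sections, and the seven members stay reduced. The general member becomes a double covering of $\bfP^1$ with $8m$ or $12m$ branch points. \qed

\section{Pencils on scrolls}
\subsection{Pencils of bisections}
On $\bfF_e$, let $E$ be a section with $E^2=-e$ and let $F$ be a fiber of the ruling. For $k>e$, the class $H=E+kF$ embeds $\bfF_e$ as the scroll $S=S(k-e,k)$ of degree $\de=2k-e$. The components of its hyperplane sections are the fibers and the sections of self-intersection at most $\de$. We say that a curve on $S$ is {\em split} if it is reduced and all its components are of this kind.

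\begin{Lemma}\label{elementary}
Let $\cP$ be a transversal pencil of bisections on $\bfF_0$ which has a base point, and assume that no member contains a fiber. Then the elementary transformation at a base point takes $\cP$ to a transversal pencil of bisections on $\bfF_1$ with the same number of base points. A union of two distinct sections of self-intersection $s$ in $\cP$ is taken to a union of two sections of self-intersections $s-1$ and $s+1$.
\end{Lemma}

{\em Proof.}
Let $P$ be a base point. The fiber through $P$ contains no other base point, for otherwise it would lie in a member. On the blow-up at all the base points, the strict transform of this fiber is a $(-1)$-curve which meets each member once. It is disjoint from the exceptional curves over the other base points. Contracting it together with these exceptional curves, we get a transversal pencil on $\bfF_1$. Each member is smooth at $P$, so exactly one of the two given sections passes through $P$. Its self-intersection decreases by one, and that of the other increases by one. \qed

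\begin{Proposition}\label{Fe}
Assume that $e=0$ and $k\ge2$, or that $e\ge1$ and $k\ge3e$. Then $S(k-e,k)$ has a transversal pencil of bisections of positive genus with seven split members.
\end{Proposition}

{\em Proof.}
For $e=0$ we take $\cP_3$. By Corollary \ref{group}, Lemma \ref{elementary} applies to $\cP_3$. It gives a pencil on $\bfF_1$ in which seven members consist of two sections of self-intersections $3$ and $5$. Pull it back by a general covering $\bfP^1\to\bfP^1$ of degree $e$. We get a transversal pencil of genus $4e-1$ on $\bfF_e$. The sections now have self-intersections $3e$ and $5e$, and $5e\le2k-e$. \qed

\subsection{The maximal number of split members}
As in \cite{Li}, we consider transversal pencils on $S$ in the classes $C=aE+bF$ with $a\ge1$ and $b>ae$. We exclude the classes with $a=1$ and $b\le k$, whose general member is already split. Let $N(S)$ be the largest number of split members in such a pencil.

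\begin{Theorem}\label{scroll}
The number $N(S)$ is given by Table 1.
\end{Theorem}

\begin{center}
Table 1

\smallskip
\begin{tabular}{|c|c|c|c|}
\hline
$S$ & $\de$ & bound in \cite{Li} & $N(S)$\\ \hline
$S(1,1)$ & $2$ & $7$ & $6$\\
$S(1,2)$ & $3$ & $7$ & $6$\\
$S(2,2)$ & $4$ & $7$ & $7$\\
$S(1,3)$ & $4$ & $7$ & $6$ or $7$\\
all others & $\ge5$ & $\de+2$ & $\de+2$\\ \hline
\end{tabular}
\end{center}

\smallskip
{\em Proof.}
For the upper bounds we repeat the count of \cite{Li} in a form which also covers small $\de$. Put $c=2b-ae>0$. Then $C^2=ac$ and $2g=(a-1)(c-2)$. On the blow-up at the base points, (\ref{euler}) reads
\[
\sum_t\eps_t=C^2+4g=(3a-2)c-4(a-1).
\]
Suppose that there are $n>0$ split members, and let $j$ be the least number of fibers contained in one of them. Each split member contains $a$ sections. By Lemma \ref{local} it has $\eps_t\ge g+a+j-1=\frac12(a-1)c+j$. For any split member, $c$ is the sum of the self-intersections of its sections plus twice the number of its fibers. Thus
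\begin{equation}\label{count}
n\Bigl(\tfrac12(a-1)c+j\Bigr)\le(3a-2)c-4(a-1),\qquad c\le a\de+2j .
\end{equation}
We distinguish three cases.

\smallskip\noindent
{\bf I.} Let $a=1$. Then $c\ge\de+2$, and (\ref{count}) gives $n\le 2c/(c-\de)\le\de+2$.

\smallskip\noindent
{\bf II.} Let $a=2$. Then $n(c/2+j)\le4c-4$, so $n\le7$. If $n=7$, then $c/2\ge4+7j$, and hence $\de\ge c/2-j\ge4$.

\smallskip\noindent
{\bf III.} Let $a\ge3$. Then $n<6+2/(a-1)\le7$.

\smallskip
So $N(S)\le6$ for $\de\le3$, and $N(S)\le\max(\de+2,7)$ in general.

We turn to the lower bounds. A Lefschetz pencil in $|H+F|$ has genus zero and has $\de+2$ singular members. Each of them has a single node, so it consists of a fiber and an irreducible hyperplane section. Hence $N(S)\ge\de+2$ for every $S$. For $S(2,2)$ we have $N(S)\ge7$ by Theorem \ref{seven}.

For $S(1,1)$, the existence of six split members is shown in \cite[\S4]{Li}. To treat $S(1,2)$ at the same time, we use the following model. On the quadric $x_1^2+\dots+x_4^2=0$, take the pencil $\sum_i(a_i+tb_i)x_i^2=0$ with general $a_i,b_i$. It has eight distinct base points, so it is transversal of genus one. For each of the six pairs of indices there is one value of $t$ for which the two coefficients agree. The corresponding member is cut out by a quadric of rank two, and it is a union of two smooth conics. These six members exhaust $\sum\eps_t=12$, so no member contains a line. By Lemma \ref{elementary} we obtain a pencil in $|2E+3F|$ on $\bfF_1$, in which six members consist of two sections of self-intersections $1$ and $3$. They are split on $S(1,2)$. \qed

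\begin{Remark}
We have not been able to decide whether $N(S(1,3))$ is six or seven. By the three cases above, it is seven if and only if some transversal pencil in $|2H|$ on $S(1,3)$ contains seven unions of two distinct irreducible hyperplane sections.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BHPV}
W.~Barth, K.~Hulek, C.~Peters and A.~Van~de~Ven.
\newblock {\em Compact complex surfaces}.
\newblock Second edition, Springer, Berlin, 2004.

\bibitem{CL}
J.~I. Cogolludo-Agust\'in and A.~Libgober.
\newblock Free quotients of fundamental groups of smooth quasiprojective varieties.
\newblock {\em Proc. Edinb. Math. Soc.}, 64:924--946, 2021.

\bibitem{Li}
A.~Libgober.
\newblock Fundamental groups of the complements to reducible curves on smooth surfaces with restricted classes of components.
\newblock arXiv:2608.06136, 2026.

\bibitem{LY}
A.~Libgober and S.~Yuzvinsky.
\newblock Cohomology of the Orlik--Solomon algebras and local systems.
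\newblock {\em Compositio Math.}, 121:337--361, 2000.

\bibitem{Re}
A.~R\'enyi.
\newblock On the minimal number of terms of the square of a polynomial.
\newblock {\em Hungarica Acta Math.}, 1:30--34, 1947.

\bibitem{SS}
M.-H. Saito and K.~Sakakibara.
\newblock On Mordell--Weil lattices of higher genus fibrations on rational surfaces.
\newblock {\em J. Math. Kyoto Univ.}, 34:859--871, 1994.

\bibitem{St}
J.~Stipins.
\newblock {\em On finite $k$-nets in the complex projective plane}.
\newblock Ph.D. thesis, University of Michigan, 2007.

\bibitem{Vi}
A.~Vistoli.
\newblock The number of reducible hypersurfaces in a pencil.
\newblock {\em Invent. Math.}, 112:247--262, 1993.

\bibitem{Vo}
P.~Vojta.
\newblock Diagonal quadratic forms and Hilbert's tenth problem.
\newblock {\em Contemp. Math.}, 270:261--274, 2000.

\bibitem{Yu}
S.~Yuzvinsky.
\newblock A new bound on the number of special fibers in a pencil of curves.
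\newblock {\em Proc. Amer. Math. Soc.}, 137:1641--1648, 2009.

\end{thebibliography}

\end{document}
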